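# A short proof that Hamilton cycles in random graphs can be found in O(n) time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nenadov, Steger and Su proved that a Hamilton cycle in $G_{n,p}$, $p\ge C\log n/n$, can be found in $O(n)$ time with high probability. We give a short, self-contained proof. A cycle cover is built by one rule: grow disjoint alternating paths from all unmatched vertices, always extending a shortest one. The cycles are then joined by one repeated operation. The proof needs no expansion lemma and no balanced search trees.

## 1. Introduction

Let $G=G_{n,p}$ have vertex set $V=\{1,\dots,n\}$. We use the model of [10]. The graph is given by adjacency lists in independent, uniformly random orders, and reading the next entry of a list takes constant time. So does an operation on $O(\log n)$-bit words, the choice of a random integer, or a biased coin flip. "Whp" means with probability $1-o(1)$ over the graph, the orders and the algorithm's choices. Throughout, $n$ is large.

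**Theorem** (Nenadov, Steger and Su [10]). *There is a randomized algorithm that, for $p\ge 200\ln n/n$, whp finds a Hamilton cycle in $G_{n,p}$ in time $O(n)$.*

As in [10], the algorithm uses the value of $p$. An optional appendix shows that it can do without it.

**Previous results.** Angluin and Valiant [3] obtained time $O(n\log^2 n)$ for $p\ge C\log n/n$. Shamir [12] and Bollobás, Fenner and Frieze [4] handled smaller $p$ with larger polynomial running times. The optimal time $O(n)$ was reached in [10]. Anastos [2] later gave a deterministic $O(n)$ algorithm that, for every $p$, whp finds a Hamilton cycle or certifies that there is none. That stronger result has a much longer proof, and we do not reprove it. The simplest earlier proof of the Theorem that I know is the one in [10].

**What is new.** The contribution is a simpler algorithm and proof, contained in Lemmas 2 and 4.

| Task | In [10] | Here |
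|---|---|---|
| Covering $V$ by cycles | Two matchings, found by random walks aimed at neighbourhoods exposed on a tuned schedule | One matching, found by one rule with no parameters |
| Bounding the chance to augment | An expansion lemma, proved by a union bound over all vertex sets | Counting nodes on disjoint paths |
| Joining the cycles | Three procedures: greedy joining, inserting a cycle, closing the path | One operation |
| Implementing the joining | $O(n/\log n)$ rotations, using AVL trees with split and concatenate | $O(n^{2/3}\log n)$ rotations, using scans of short lists |

**Borrowed ideas.** Lemma 1 is essentially the sampling device of [10], and we prove it in full. The scale $\sqrt{n/k}$ also comes from [10], although here it appears only in the analysis. Random alternating walks are used in [3, 7]. Patching the cycles of a random permutation goes back to Karp [9] and Frieze [6]. Rotations are due to Pósa [11], and searching over rotations at both ends of a path appears in [4]. Anastos [2] grows disjoint alternating trees of prescribed sizes from both sides, relabels vertices at random to bound the number of cycles, and removes artificial edges by rotations.

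**A tail bound.** Suppose each of $N$ successive trials succeeds with probability at least $q$, given the past. By comparison with a binomial variable and Chernoff's bound [8, Theorem 2.1],

$$\Pr(\text{at most } qN/2 \text{ trials succeed})\le e^{-qN/8}.\tag{1}$$

If a process stops before $N$ trials, we extend it with dummy trials.

## 2. Drawing random neighbours

We describe the algorithm in terms of an *ideal oracle*. In a *draw at $v$*, the algorithm specifies a set $S\subseteq V$ with $|S|\ge n/3$, by means of a membership test. The oracle returns a vertex $w$ that is uniform in $S$, given the past. From then on, we call $v$ and $w$ *linked*. We allow $w=v$.

**Lemma 1.** *Let $p\ge200\ln n/n$. Suppose an algorithm makes at most $8n$ draws, and at most $8\ln n$ at any one vertex. Its draws can be answered from the lists of $G$ so that whp:*

1. *the answers agree with those of an ideal oracle defined on the same probability space;*
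2. *distinct linked vertices are adjacent in $G$;*
3. *answering takes $O(n)$ time plus $O(n)$ membership tests, with $O(\log n)$ tests for any one draw.*

**Proof.** *Independent lists.* Each edge of $G$ occurs twice in the lists. Independently for each edge, keep both occurrences with probability $p/4$, keep neither with probability $p/4$, and otherwise keep one, chosen by a fair coin. Each occurrence is then kept with probability $1/2$.

The event "$w$ is in the thinned list of $v$" has probability $p/2$. It holds together with the reverse event with probability $p^2/4$. Hence all $n(n-1)$ such events are independent. By (1) and a union bound, whp every thinned list has more than $49\ln n$ entries.

For the analysis, pad the thinned list of each $v$ by appending the missing vertices of $V\setminus\{v\}$ in random order. The padded lists are independent uniform orderings of the sets $V\setminus\{v\}$.

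*Uniform answers.* Let $K_v$ be an array holding $v$ and the entries already read from its padded list. To *sample at $v$*, choose $i\in\{1,\dots,n\}$ uniformly. If $i\le|K_v|$, return the $i$th element of $K_v$. Otherwise read and return the next entry of the list. Given the past, every vertex is returned with probability exactly $1/n$. To answer a draw, sample at $v$ until the result lies in $S$. This is an ideal oracle.

Each sample completes a draw with probability at least $1/3$. By (1), the probability that $\lfloor49\ln n\rfloor$ samples at $v$ complete at most $8\ln n$ draws is at most $n^{-2}$. So whp at most $49\ln n$ samples are taken at each vertex. Likewise, whp at most $49n$ are taken in total. Thus whp the padding is never reached. This proves 1, 2 and the bounds on tests.

*Time.* Thin lazily: decide the fate of both occurrences of an edge when it is first met, and record the decision. At a first meeting, the entry is kept with probability $1/2$, given the past. Whp at most $49n$ kept entries are read. So by (1), whp there are at most $200n$ first meetings, and hence at most $400n$ entries are read.

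To look up decisions in constant time, put the records on a stack and store their indices in an uninitialised $n\times n$ array. A cell is trusted only if it points to a record of the right edge [1, Exercise 2.12]. Only $O(n)$ cells are touched. (A hash table [5] can be used instead, as in [10].) ∎

## 3. A random cycle cover

Let $A$ and $B$ be disjoint sets of $n$ *nodes* each. For now, a draw at a node returns a uniform node from a specified set of at least $n/2$ nodes on the other side. We build a perfect matching of linked pairs.

We maintain a matching $M$ of linked pairs and a family of **disjoint** alternating paths, one starting at each unmatched node. A path consists of its unmatched *root* followed by zero or more whole edges of $M$, and consecutive nodes on it are linked. Its last node, the *tip*, is on the same side as its root. We speak of $A$-paths and $B$-paths according to this side.

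The *size* of a path is its number of nodes on the root's side. A path of size $\ell$ therefore has $\ell-1$ nodes on the other side. Initially $M$ is empty and every node is a path of size 1. Repeat the following step until no path remains.

> **Step.** Take a path $P$ of smallest size. Say it is an $A$-path; the other case is symmetric. At its tip $x$, draw $y$ from the nodes of $B$ that lie on no $A$-path.
>
> * **Extend.** If $y$ lies on no path, append $y$ and its mate in $M$ to $P$.
> * **Augment.** If $y$ lies on a $B$-path $Q$, follow $P$, then $xy$, then $Q$ backwards from $y$ to its root. Exchange matching and non-matching pairs along this route, and discard $P$ and $Q$.

In the first case, $y$ is matched because it is not a root. Its mate lies on no path, because paths contain only whole edges of $M$. In the second case, the route is an alternating path between two unmatched nodes. So $M$ grows by one edge, and the other paths are unaffected. Paths cannot grow forever, so the procedure ends with a perfect matching.

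**Lemma 2.** *Every draw is from at least $n/2$ nodes. Whp the procedure makes at most $7n$ draws, at most $\ln n$ of them at any one node, and takes $O(n)$ time. A membership test takes constant time.*

**Proof.** Let *stage $k$* be the period with $k$ paths on each side. Consider a step in stage $k$ in which $P$ is an $A$-path of size $\ell$. Since only smallest paths are extended, every path has size $\ell$ or $\ell+1$. Hence

$$\#\{\text{nodes of $B$ on $A$-paths}\}\ \le\ k\ell\ \le\ \#\{\text{nodes of $B$ on $B$-paths}\}.$$

These two subsets of $B$ are disjoint, so the draw excludes at most $n/2$ nodes. Moreover, the step augments with probability at least $k\ell/n$.

*Number of steps.* Call the step *short* if $\ell\le\sqrt{n/k}$, and *long* otherwise.

Two paths are discarded at the end of stage $k$. Each took its steps at distinct sizes and in stages $k'\ge k$, so each took at most $\sqrt{n/k}$ short steps. The number of short steps is therefore at most

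$$2\sum_{k=1}^n\sqrt{n/k}\le4n.$$

A long step in stage $k$ ends that stage with probability at least $\sqrt{k/n}$, given the past. So the number of long steps is stochastically dominated by a sum of independent geometric variables with means $\sqrt{n/k}$, $1\le k\le n$. This sum has mean at most $2n$ and variance at most $\sum_k n/k=O(n\log n)$. By Chebyshev's inequality it is whp at most $3n$. So whp there are at most $7n$ steps.

*Draws at one node.* A node draws at most once each time it becomes a tip. It is a tip at the start. Later it becomes a tip only when a draw returns its current mate, which has conditional probability at most $2/n$ in each step. Put $j=\lfloor\ln n\rfloor$. The probability that this happens at least $j$ times in the first $7n$ steps is at most

$$\binom{7n}{j}\Big(\frac2n\Big)^j\le\Big(\frac{14e}{j}\Big)^j=o(1/n).$$

Now take a union bound over the $2n$ nodes.

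*Time.* Keep the paths in a first-in first-out queue, skipping discarded ones. Label each node with its mate and its path, if any. A test or an extension then takes constant time. An augmentation takes time proportional to the sizes of the two discarded paths, which we charge to the steps that built them. ∎

**Corollary 3.** *With the ideal oracle, whp we can find in $O(n)$ time a permutation $\pi$ of $V$ with at most $2\ln n$ cycles, such that every $v$ is linked to $\pi(v)$. We use at most $7n$ draws, at most $2\ln n$ at any one vertex, and constant-time membership tests.*

**Proof.** Let $A$ and $B$ be copies of $V$, and choose a uniformly random permutation $\sigma$ of $V$. Let the node $a\in A$ stand for the vertex $a$, and the node $b\in B$ for the vertex $\sigma(b)$. Run the procedure, making each draw at the vertex for which the node stands. Let $\mu:A\to B$ be the resulting matching, and put $\pi=\sigma\circ\mu$. Then each $v$ is linked to $\pi(v)$, and Lemma 2 gives the bounds on draws and time.

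In terms of nodes, the run has the same distribution for every fixed $\sigma$. So $\mu$ is independent of $\sigma$, and $\pi$ is uniformly random.

If $\pi$ has $c$ cycles, then exactly $2^c$ subsets of $V$ are $\pi$-invariant. A given set of size $i$ is invariant with probability $1/\binom ni$, so $\mathbb E\,2^c=n+1$. By Markov's inequality,

$$\Pr(c>2\ln n)\le (n+1)/n^{2\ln2}=o(1).\qquad∎$$

Cycles of length 1 or 2 are allowed and will need no special treatment.

## 4. Joining the cycles

A *tour* is a cyclic ordering of $V$. The *pairs* of a tour or sequence are its unordered pairs of consecutive vertices. They need not be linked. Put $m=\lceil n^{2/3}\rceil$.

**Lemma 4** (repair). *Let $\{s,t\}$ be a pair of a tour $T$. With probability at least $1-e^{-n^{1/3}}$, we can find a tour in which every unlinked pair is a pair of $T$ other than $\{s,t\}$. We use at most $3m$ draws, and at most three at any one vertex.*

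**Proof.** The *rotation* of a sequence $(u_1,\dots,u_h)$ at the *pivot* $u_i$, where $i<h$, is

$$(u_1,\dots,u_i,\ u_h,u_{h-1},\dots,u_{i+1}).$$

It has the same vertices and the same first vertex. Its only possible new pair is $\{u_i,u_h\}$. The $h-1$ pivots give distinct last vertices, which we call *ends*.

Cut $T$ at $\{s,t\}$ and at a pair halfway round. This gives disjoint sequences $P_1$ and $Q_1$, each with at least $\lfloor n/2\rfloor$ vertices. Orient them so that their ends are $s$ and $t$. Their first vertices then form a pair of $T$ other than $\{s,t\}$.

For $j=2,\dots,m$, obtain $P_j$ by rotating $P_{\lfloor j/2\rfloor}$. Choose the pivot by a draw at the end of $P_{\lfloor j/2\rfloor}$, from those pivots that give an end different from the ends of $P_1,\dots,P_{j-1}$. There are at least $\lfloor n/2\rfloor-m\ge n/3$ such pivots, and the new pair is linked by the draw. Construct $Q_2,\dots,Q_m$ from $Q_1$ in the same way.

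Now make one draw from all of $V$ at the end of each $Q_j$. The $P_i$ have $m$ distinct ends, so the probability that no draw returns one of them is

$$(1-m/n)^m\le e^{-m^2/n}\le e^{-n^{1/3}}.$$

If the draw at the end of $Q_j$ returns the end of $P_i$, output the tour consisting of $P_i$ followed by $Q_j$ reversed. The two ends are linked, the two first vertices are unchanged, and every pair created by a rotation is linked. So this tour has the required property.

All draws are made at the $2m$ distinct ends. Each end is used for at most two rotations and one final draw, and there are $2(m-1)+m$ draws in total. ∎

## 5. Proof of the Theorem

**The algorithm.** Compute $\pi$ by Corollary 3. Write its cycles one after another, each in its cyclic order, to form a tour $T_0$. Call a pair of $T_0$ a *junction* if it joins the last vertex of one cycle to the first vertex of the next, cyclically. Go through the junctions, and apply Lemma 4 to each one that is still a pair of the current tour. Output the final tour. Give up if a repair fails or if a draw would exceed the limits in Lemma 1.

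**Correctness.** First use the ideal oracle. Whp there are at most $2\ln n$ junctions, and all repairs succeed. At all times, every unlinked pair of the current tour is a junction not yet processed. Hence all pairs of the final tour are linked.

Whp the number of draws is at most $7n+6m\ln n\le8n$, and the number at any one vertex is at most $2\ln n+3\cdot2\ln n=8\ln n$. So the limits are respected. By Lemma 1, whp the run on $G$ is the same as the ideal run, and its output is a Hamilton cycle of $G$.

**Running time.** By Lemma 1 and Corollary 3, everything except the repairs and their membership tests whp takes $O(n)$ time.

Store $T_0$ in an array, together with the position of each vertex. Represent each later tour or sequence as a list of *blocks*, where a block is an interval of this array read forwards or backwards. A cut adds at most one block, while reversal and concatenation add none.

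A rotation makes one cut, and each $P_i$ or $Q_j$ is at most $\log_2m$ rotations away from $P_1$ or $Q_1$. So a repair adds at most $2+2\log_2m$ blocks to the tour, and every list that occurs has $O(\log^2n)$ blocks. By scanning such a list, we can locate a vertex, find its successor, or write down a rotated copy in $O(\log^2n)$ time.

During a repair, record at each end the sequence to which it belongs, and erase these $2m$ records afterwards. A membership test then takes $O(\log^2n)$ time. The repairs make $O(m\log n)$ draws, each needing $O(\log n)$ tests by Lemma 1. They therefore take $O(n^{2/3}\log^4n)=o(n)$ time in total. Writing out the final tour takes $O(n)$ time. ∎

## Appendix: the algorithm need not know $p$

The value $p$ is used only for the thinning in Lemma 1, which can equivalently be done as follows. When an edge is first met, keep the entry with probability $1/2$. If it is met again, choose $U\in[0,1]$ uniformly. Repeat the first decision if $U<p/2$, and make the opposite decision otherwise. We show that replacing $p$ by an estimate $\hat p$ whp changes nothing.

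*The estimate.* Read the whole lists of vertices $1,2,\dots,j$, stopping as soon as their total length $X_j$ is at least $n$. Save these fewer than $2n$ entries for reuse, and put $\hat p=X_j/(j(n-1))$.

For fixed $j$, we have $X_j=2Y+Z$ with $Y$ and $Z$ binomial, and $\mathbb EX_j=j(n-1)p$. A binomial variable of mean at most $3n$ deviates from its mean by more than $n^{2/3}/3$ with probability $e^{-\Omega(n^{1/3})}$ [8, Theorem 2.1]. So whp $|X_j-\mathbb EX_j|\le n^{2/3}$ for all $j$ with $\mathbb EX_j\le3n$. Some such $j$ has $\mathbb EX_j\ge2n$, so we stop within this range. Hence whp $|\hat p-p|\le2n^{-1/3}p$.

*Few edges are met twice.* Consider the run that uses the true $p$, and put $L=\lceil200\ln n\rceil$. Entries within one list are kept independently with probability $1/2$, and whp at most $49\ln n$ kept entries are read from each list. By (1), whp no list is read beyond position $L$, and all degrees in $G$ are at least $np/3$.

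Given a graph with such degrees, the expected number of edges lying in the first $L$ positions of both their lists is at most $nL\cdot3L/(np)=3L^2/p$. By Markov's inequality, whp at most $L^3/p$ values $U$ are used.

The probability that one of the first $L^3/p$ values $U$ lies within $n^{-1/3}p$ of $p/2$ is at most $2L^3n^{-1/3}=o(1)$. So whp every comparison with $\hat p/2$ has the same outcome as the comparison with $p/2$, and the two runs coincide. ∎
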